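\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\glind}{gl\,ld}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Asymptotic stability of the linearity defect]{A short proof of the asymptotic stability of the linearity defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a noetherian local ring of finite global linearity defect, $I$ a proper ideal, and $M$ a finitely generated $R$-module. Nguyen and Vu proved that the linearity defects of $I^nM$, $I^nM/I^{n+1}M$ and $M/I^nM$ are independent of $n$ for large $n$. We give one short argument for all three sequences. It uses only the naturality of the linear part of a minimal free resolution, long exact sequences in homology, and Hilbert's basis theorem.
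\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}

Let $(R,\mm)$ be a commutative noetherian local ring with residue field $k$. Many invariants of the powers of an ideal of $R$ become regular as the exponent grows. The depth stabilizes, by work of Brodmann \cite{Br}, and the Betti numbers are eventually polynomial, by work of Kodiyalam \cite{Ko}.

This note is about the linearity defect $\lind_R X$ of a finitely generated module $X$. This invariant is due to Herzog and Iyengar \cite{HIy} and is recalled in Section \ref{sect_ld}. Write $\glind R$ for the supremum of $\lind_R X$ over all such $X$. It is finite, for example, when $R$ is regular. Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Nguyen and Vu {\cite[Theorem 1.1]{NV}}]
\label{thm_main}
Assume that $\glind R<\infty$. For every ideal $I\subseteq\mm$ and every finitely generated $R$-module $M$, the three sequences
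\[
\bigl(\lind_R I^nM\bigr)_n,\qquad \bigl(\lind_R I^nM/I^{n+1}M\bigr)_n,\qquad \bigl(\lind_R M/I^nM\bigr)_n
\]
are eventually constant.
\end{thm}

The proof in \cite{NV}, which is the only earlier one we know of, has two parts. For the first two sequences it applies \c{S}ega's description \cite{Se} of the linearity defect by the maps $\Tor_i^R(R/\mm^{q+1},X)\to\Tor_i^R(R/\mm^q,X)$. The infinitely many values of $q$ are then controlled by Artin--Rees numbers of syzygies over a polynomial extension of $R$. The third sequence needs a separate argument, based on Avramov's work on small homomorphisms \cite{Av} and a mapping cone.

We use none of these tools, and obtain all three sequences from one statement. By a \emph{standard graded algebra} over $R$ we mean a commutative $\mathbb N$-graded ring $S$ with $S_0=R$ that is generated over $R$ by finitely many elements of degree one.

\begin{thm}
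\label{thm_components}
Assume that $\glind R<\infty$. Let $S$ be a standard graded algebra over $R$, and let $C$ be a graded $S$-module whose components $C_n$ are finitely generated over $R$. Suppose that there is an $S$-linear map $u\colon C\to C$ of degree $-1$ whose kernel and cokernel are finitely generated over $S$. Then $(\lind_R C_n)_n$ is eventually constant.
\end{thm}

The case $u=0$ is the case of a finitely generated module $C$, which is \cite[Theorem 1.2]{NV}. Allowing $u\neq0$ brings in the quotients $M/I^nM$, with $u$ given by the projections between them. The idea of the proof is that the linear parts of the resolutions of all the $C_n$ form a single complex over a noetherian ring, and that the hypothesis on $u$ passes to the homology of this complex.

The individual ingredients are known. The terms of the linear part are described in \cite[Construction 2.1]{IyR}, and its functoriality was pointed out by Eisenbud, Fl{\o}ystad and Schreyer \cite[Section 3]{EFS}. Studying all the $C_n$ at once through the homology of one graded module is the method of \cite{Ko} and \cite{HH}. The module $\bigoplus_n M/I^{n+1}M$ over the Rees algebra, together with its projection map, has been used extensively by Puthenpurakal; see \cite[Section 2]{Pu1}. Lemma \ref{lem_homology} is a standard fact about isomorphisms modulo a Serre class, of a kind familiar from the theory of cofinite modules \cite{Me}. Related stability theorems for coherent functors are proved in \cite{TSe} and \cite{Pu2}. They do not apply directly here, since the homology of the linear part need not be finitely generated over $R$. Everything we need beyond basic homological algebra is proved below.

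\section{Linearity defect}
\label{sect_ld}

Put $A=\gr_\mm R=\bigoplus_{q\ge0}\mm^q/\mm^{q+1}$, a finitely generated $k$-algebra. For each finitely generated $R$-module $X$, fix a minimal free resolution $(F,\partial)$. Its \emph{linear part}, denoted here by $L(X)$, is the complex of $A$-modules with terms
\[
L(X)_i=\gr_\mm F_i=\bigoplus_{q\ge 0}\mm^qF_i/\mm^{q+1}F_i
\]
and with differential given by the maps
\[
\mm^qF_i/\mm^{q+1}F_i\longrightarrow \mm^{q+1}F_{i-1}/\mm^{q+2}F_{i-1}
\]
that $\partial$ induces. The grading by $q$ will play no role. The \emph{linearity defect} $\lind_R X$ is the least integer $d\ge0$ such that $H_i(L(X))=0$ for all $i>d$, and is $\infty$ if there is no such integer. In particular $\lind_R 0=0$.

Since $F$ is free and minimal, we have
\begin{equation}
\label{eq_terms}
L(X)_i=A\otimes_k(F_i/\mm F_i)=A\otimes_k\Tor_i^R(k,X).
\end{equation}

\begin{lem}
\label{lem_natural}
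For every homomorphism $f\colon X\to Y$ of finitely generated $R$-modules, the maps $A\otimes_k\Tor_i^R(k,f)$ form a chain map $L(X)\to L(Y)$.
\end{lem}

\begin{proof}
Lift $f$ to a chain map $\varphi\colon F\to F'$ between the minimal free resolutions. It preserves the $\mm$-adic filtrations and commutes with the differentials, so it induces an $A$-linear chain map $\gr_\mm\varphi\colon L(X)\to L(Y)$. On $F_i/\mm F_i$, which generates $L(X)_i$ over $A$, this map is $\Tor_i^R(k,f)$. Hence $\gr_\mm\varphi_i=A\otimes_k\Tor_i^R(k,f)$.
\end{proof}

\section{Asymptotic behavior of the linearity defect}
\label{sect_asymptotic}

We first explain how Theorem \ref{thm_components} gives Theorem \ref{thm_main}, and then prove it.

\subsection{Deduction of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $S=R[It]$ be the Rees algebra of $I$. The graded $S$-modules $\bigoplus_{n\ge0}I^nM$ and $\gr_IM=\bigoplus_{n\ge0}I^nM/I^{n+1}M$ are finitely generated. Theorem \ref{thm_components} applies to both with $u=0$.

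For the third sequence take
\[
C=\bigoplus_{n\ge0}M/I^{n+1}M,
\]
on which $at^j\in I^jt^j$ acts through the maps $C_n\to C_{n+j}$ given by multiplication by $a$. The natural projections $C_n\to C_{n-1}$, where $C_{-1}=0$, define an $S$-linear map $u\colon C\to C$ of degree $-1$. It is surjective and its kernel is $\gr_IM$, so Theorem \ref{thm_components} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm_components}}

Call a homomorphism of modules over a noetherian ring \emph{almost bijective} if its kernel and cokernel are finitely generated.

\begin{lem}
\label{lem_homology}
Let $W$ be a complex of modules over a noetherian ring, and let $v\colon W\to W$ be a chain map. If $v$ is almost bijective on every $W_i$, then it is almost bijective on every $H_i(W)$.
\end{lem}

\begin{proof}
Factor $v$ as $W\twoheadrightarrow vW\hookrightarrow W$. The two long exact homology sequences contain
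\begin{gather*}
H_i(\Ker v)\longrightarrow H_i(W)\xrightarrow{\ \alpha\ }H_i(vW)\longrightarrow H_{i-1}(\Ker v),\\
H_{i+1}(\Coker v)\longrightarrow H_i(vW)\xrightarrow{\ \beta\ }H_i(W)\longrightarrow H_i(\Coker v).
\end{gather*}
The four outer modules are finitely generated, because the terms of $\Ker v$ and $\Coker v$ are. Thus $\alpha$ and $\beta$ are almost bijective. So is $H_i(v)=\beta\alpha$, by the exact sequences $\Ker\alpha\to\Ker\beta\alpha\to\Ker\beta$ and $\Coker\alpha\to\Coker\beta\alpha\to\Coker\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_components}]
Put $B=A\otimes_k(S/\mm S)$, with the grading inherited from $S$. This is a noetherian ring, generated by $B_1$ over $B_0=A$. Consider the complex $W=\bigoplus_nL(C_n)$. By \eqref{eq_terms}, its terms are the graded $B$-modules
\[
W_i=A\otimes_k\Tor_i^R(k,C).
\]
Apply Lemma \ref{lem_natural} to multiplication by homogeneous elements of $S$, and to the maps $u\colon C_n\to C_{n-1}$. It shows that the differential of $W$ is $B$-linear, and that the maps $v_i=A\otimes_k\Tor_i^R(k,u)$ form a $B$-linear chain map $v\colon W\to W$, which lowers $n$ by one.

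Let $G$ be a resolution of $k$ by finitely generated free $R$-modules. Each term of $G\otimes_RC$ is a finite direct sum of copies of $C$, so $u$ is almost bijective on it. By Lemma \ref{lem_homology}, $\Tor_i^R(k,u)$ is almost bijective over $S$, hence over $S/\mm S$. As $A\otimes_k-$ is exact, $v_i$ is almost bijective over $B$. A second use of Lemma \ref{lem_homology} shows that
\[
K^i=\Ker\bigl(H_i(v)\colon H_i(W)\to H_i(W)\bigr)
\]
is a finitely generated graded $B$-module for every $i$.

Put $g=\glind R$, and choose $n_0$ such that $K^0,\dots,K^g$ are generated in degrees at most $n_0$. For $n\ge n_0$ and $0\le i\le g$ we then have $K^i_{n+1}=B_1K^i_n$, and hence an exact sequence
\[
0\longrightarrow B_1K^i_n\longrightarrow H_i(L(C_{n+1}))\longrightarrow H_i(L(C_n)).
\]
Since $K^i_n\subseteq H_i(L(C_n))$, it follows that
\begin{equation}
\label{eq_persist}
H_i(L(C_n))=0\quad\Longrightarrow\quad H_i(L(C_{n+1}))=0.
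\end{equation}
For $i>g$ both modules vanish, by the definition of $g$. Therefore $\lind_RC_{n+1}\le\lind_RC_n$ for all $n\ge n_0$, and a nonincreasing sequence of nonnegative integers is eventually constant.
\end{proof}

\subsection{Final remarks}

\begin{rem}
The hypothesis $\glind R<\infty$ was used only to bound the numbers $\lind_RC_n$. Over any noetherian local ring, \eqref{eq_persist} holds for each fixed $i$ and all large $n$. Thus $H_i(L(C_n))$ is either zero for all large $n$ or nonzero for all large $n$. In particular, each of the sequences in Theorems \ref{thm_main} and \ref{thm_components} is eventually constant as soon as it is eventually bounded.
\end{rem}

\begin{rem}
The argument for $M/I^nM$ applies unchanged to $M/M_n$, for any filtration $M=M_0\supseteq M_1\supseteq\cdots$ such that $IM_n\subseteq M_{n+1}$ and $\bigoplus_nM_n/M_{n+1}$ is finitely generated over $R[It]$.
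\end{rem}

\begin{rem}
The longer method of \cite{NV} yields two pieces of information beyond Theorems 1.1 and 1.2 of that paper. One is a bound, in terms of Artin--Rees numbers and images of maps of Tor modules, for the point where $\lind_RC_n$ stabilizes when $C$ is finitely generated \cite[Theorem 3.3]{NV}. The other is a formula for $\lind_RM/I^nM$ in terms of $\lind_RM$ and $\lind_RI^nM$ for large $n$. The proof above does not need these refinements and does not reprove them.
\end{rem}

\end{document}
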